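# A SHORT PROOF OF ASYMPTOTIC NORMALITY IN THE COX MODEL WITH A MISSING TIME-DEPENDENT COVARIATE

Claude

*Autonomous unpublished manuscript*

Dupuy, Grama and Mesbah studied nonparametric maximum likelihood in a Cox model whose covariate is unobserved at the failure time. We give a short proof that their estimator is consistent and asymptotically Gaussian. The likelihood equations are linearized by Taylor's formula and the law of large numbers, as in a parametric model, without entropy bounds or a general theorem on Z-estimators. The published statement needs correction: its hypotheses do not ensure identifiability, and its covariance omits the information lost with the missing value. We establish both facts and prove the corrected theorem.

**1. Introduction.** In the Cox model [2], a subject with covariate path $Z$ fails at rate

$$\lambda_0(t)\exp[\beta_0Z(t)]. \tag{1.1}$$

When the path is observed, the estimation of $\beta_0$ and $\Lambda_0=\int_0^\cdot\lambda_0$ is well understood [1], and convexity yields short proofs [6]. When $Z$ is recorded only at visits, its value at the failure time is missing. Dupuy and Mesbah [4] proposed to integrate this value out of a joint likelihood. The main result of Dupuy, Grama and Mesbah [3], their Theorem 2, is a functional central limit theorem for the resulting nonparametric maximum likelihood (NPML) estimator.

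The proof in [3] follows Murphy's work on frailty models [10, 11], as do related studies [7, 12, 15] and the general theory of Zeng and Lin [16]. In its usual form, this method shows that the scores, indexed by a test function and by the infinite-dimensional parameter, form a Donsker class. It then applies Theorem 3.3.1 of [13]. Lee, Stoltenberg and Mykland [8] avoid empirical processes through contiguity, but their results concern the Euclidean parameter and sieve or partial likelihood estimators.

We remove both steps by means of one observation. The likelihood equation for $\Lambda$ shows directly that the estimation error, divided by its own size plus $n^{-1/2}$, is asymptotically equicontinuous. The normalized error is therefore close to a fixed finite-dimensional space, on which the empirical Hessian converges by the ordinary law of large numbers.

Theorem 2 of [3] is false as printed, so what we prove is a corrected version. The estimator, the mode of convergence and the form of the covariance are unchanged. There are three differences.

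1. We assume identifiability and nonsingular information. Both are necessary. They are claimed in [3] to follow from the other conditions, but Proposition 1 gives a counterexample. Proposition 2 verifies them in concrete models.
2. The covariance involves the information operator of the observed data. The operator in [3] is that of the complete data, and it gives too small a variance (Proposition 5). The two coincide when nothing is missing.
3. We state a domination condition. One is implicit in [3], where derivatives are taken under integrals and scores are treated as bounded.

Several ingredients are borrowed. The consistency argument combines those of Murphy [10] and Wald [14]. The test functions and the use of the Fredholm alternative come from [11]. Integration by parts followed by approximation with step functions is a classical device; see Gill [5]. The formula for the missing information is due to Louis [9]. We have not found the argument of Lemmas 2 and 3 below in earlier work.

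Section 2 sets up the model, and Section 3 treats identifiability and the existence of the estimator. The limit theorems are proved in Section 4 and discussed in Section 5. The propositions are proved in the Appendix; only Propositions 3 and 4 are needed for the theorems.

**2. The statistical model and its joint likelihood.** Visits take place at fixed times $0=t_0<t_1<\cdots$, finitely many in any bounded interval. Put $Z_j=Z(t_j)$ and $a_t=\max\{j:t_j<t\}$. Let $T$ be the failure time, $C$ the censoring time, $X=\min(T,C)$ and $\Delta=1_{\{T\le C\}}$. The data are $n$ independent copies of
$$\mathbf Y=(X,\Delta,Z_0,\ldots,Z_{a_X}).$$

We write $E$ for expectation under the true parameter $\theta_0$, $\mathbb P_n$ for the sample average, and $K$ for a finite constant that may change from line to line. Let $BV$ be the Banach algebra of functions on $[0,\tau]$ normed by $\|F\|_v$, the sum of $|F(0)|$ and the total variation of $F$. The conditions of [3] are as follows.

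C1. Follow-up ends at $\tau<\infty$, and $P(X\ge\tau)>0$.

C2. Given the covariate, $T$ has hazard (1.1).

C3. The paths satisfy $\|Z\|_v\le K$.

C4. The vector $(Z_0,\ldots,Z_{a_t},Z(t))$ has a bounded density $f(\cdot;\alpha)$, twice continuously differentiable in $\alpha$. For each $t$ this density determines $\alpha$.

C5. The parameter $\theta=(\alpha,\beta,\Lambda)$ ranges over $\Theta=A\times B\times\mathcal L$. Here $A\subset\mathbb R^d$ and $B\subset\mathbb R$ are compact, with $\alpha_0$ and $\beta_0$ in their interiors. The set $\mathcal L$ consists of the nondecreasing absolutely continuous functions on $[0,\tau]$ vanishing at $0$.

C6. The function $W(u)=E[e^{\beta_0Z(u)}1_{\{u\le X\}}]$ is bounded away from zero, $E\int_0^XZ^2e^{\beta_0Z}d\Lambda_0>0$, and the matrix $I=-E\,\partial_\alpha^2\ln f(Z_0,\ldots,Z_{a_X},Z(X);\alpha_0)$ is positive definite.

C7. Given the covariate, $C$ is independent of $T$. Its law involves neither $\theta$ nor unobserved covariate values.

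Write $\gamma=(\alpha,\beta)$ and $f_\alpha(z)=f(z_0,\ldots,z_{a_x},z;\alpha)$. The likelihood of an observation $\mathbf y$ is $L(\mathbf y;\theta)=\lambda(x)^\delta e^{m(\mathbf y;\theta)}$, where

$$m(\mathbf y;\theta)=\ln\int e^{q}f_\alpha(z)\,dz,\qquad q=\delta\beta z(x)-\int_0^xe^{\beta z(u)}\,d\Lambda(u). \tag{2.1}$$

For this to be a function of the data, the path on $[0,x]$ must be a known measurable function of $(\mathbf y,z)$. The rule is left unspecified in [3], and we allow any rule compatible with C3. The simplest is the *step model*, in which $Z(u)=Z_{j+1}$ on $(t_j,t_{j+1}]$.

By C2 and C7, the law of $\mathbf Y$ is $P_\theta=L(\cdot;\theta)\,\nu$, where $\nu$ carries the censoring terms and is free of $\theta$. The measure $\nu_0=\lambda_0(x)^\delta\nu$ is finite by C3 and C5. As long as these two facts hold, our proofs allow $dz$ to be any finite measure on any space. One may thus integrate out a whole unobserved path or, with a point mass, nothing at all.

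Let $H=\mathbb R^d\times\mathbb R\times BV$, with norm $\|h\|_H=|h_1|+|h_2|+\|h_3\|_v$, and let $H_p$ be its ball of radius $p$. Let $\mathbb E$ be the space of triples $\xi\in H$ with $\xi_3$ right-continuous and $\xi_3(0)=0$, under the weaker norm $\|\xi\|=|\xi_1|+|\xi_2|+\|\xi_3\|_\infty$. Parameters are elements of $\mathbb E$. For $\xi\in\mathbb E$ and $h\in H$, put

$$\langle\xi,h\rangle=\xi_1^Th_1+\xi_2h_2+\int_0^\tau h_3\,d\xi_3,\qquad \bar h=\Big(h_1,h_2,\int_0^\cdot h_3\,d\Lambda_0\Big)\in\mathbb E .$$

We use repeatedly the inequality

$$\Big|\int_{(s,t]}F\,d\xi_3\Big|\le2\|F\|_v\sup_{s\le u\le t}|\xi_3(u)-\xi_3(s)|. \tag{2.2}$$

It is clear, with $1$ in place of $\|F\|_v$, when $F$ is the indicator of an interval. By the Jordan decomposition, every $F\in BV$ is a signed mixture of such indicators with total weight $\|F\|_v$. From (2.2) and the choice $h_3=1_{[0,t]}$ we obtain

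$$\tfrac14\|\xi\|\le\sup_{h\in H_1}|\langle\xi,h\rangle|\le2\|\xi\|. \tag{2.3}$$

As in [3], we regard $\xi$ as the element $\langle\xi,\cdot\rangle$ of $l^\infty(H_p)$. The three added conditions can now be stated.

C8. If $\theta\in\Theta$ and $P_\theta=P_{\theta_0}$, then $\theta=\theta_0$.

C9. On a ball $A_0$ about $\alpha_0$, the map $\alpha\mapsto f_\alpha\in L^1(dz)$ is twice continuously differentiable. For some function $J(\mathbf y)\ge1$,
$$\|\partial_\alpha^jf_\alpha\|_1\le J^j\|f_\alpha\|_1\quad(j=1,2),\qquad\int J^2\sup_{A_0}\|f_\alpha\|_1\,d\nu_0<\infty .$$

C10. If $h\in H$ and the score $s_h=\partial_\varepsilon\ln L(\cdot;\theta_0+\varepsilon\bar h)|_{\varepsilon=0}$ vanishes a.s., then $\bar h=0$.

Condition C9 holds with constant $J$ if $f$ has a fixed support and the first two $\alpha$-derivatives of $\ln f$ are bounded. It implies $EJ^2<\infty$. It also implies that $\|f_\alpha\|_1$ is positive throughout $A_0$ or zero throughout $A_0$, and we discard the values of $\mathbf y$ of the second kind.

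**3. The nonparametric maximum likelihood estimator.** Condition C8 is necessary, since no estimator is consistent at two parameters that give the same law. It is not automatic.

PROPOSITION 1. *There is a step model, with any prescribed number of visits, in which* C1–C7 *and* C9 *hold at each point of a curve of parameters along which $\beta$ varies and the law of $\mathbf Y$ does not. Hence Proposition 1 and Theorems 1 and 2 of* [3] *fail under* C1–C7.

PROPOSITION 2. *Assume* C1–C7 *and* C9*, and let $C$ be independent of $(T,Z)$. Then* C8 *and* C10 *hold in each of the following cases.*

(a) *Nothing is missing: the observation determines the path on $[0,X]$.*

(b) *The model is a step model with $t_1<\tau$, $\Lambda_0(t_1)>0$ and $\beta_0\ne0$. The density of $(Z_0,Z_1)$ is supported on a fixed closed rectangle and has nonsingular Fisher information. Its logarithm is smooth in $(z_0,z_1,\alpha)$ and is a polynomial of bounded degree in $z_1$.*

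Case (b) covers, for example, Gaussian autoregressive transitions truncated to an interval.

An NPML estimator $\hat\theta_n=(\hat\gamma_n,\hat\Lambda_n)$ is a measurable maximizer of
$$\ell_n(\theta)=\mathbb P_n[\Delta\ln\Lambda\{X\}+m(\mathbf Y;\theta)]$$
over $\gamma\in A\times B$ and nondecreasing step functions $\Lambda$ whose jumps $\Lambda\{\cdot\}$ lie at the observed failure times. Define

$$w(\mathbf y,u;\theta)=e^{-m}\int e^{\beta z(u)}1_{\{u\le x\}}\,e^qf_\alpha\,dz,\qquad W_n(u;\theta)=\mathbb P_nw(\cdot,u;\theta).$$

Abbreviate $W_n=W_n(\cdot;\theta_0)$ and $\hat W_n=W_n(\cdot;\hat\theta_n)$, and note that $EW_n=W$. Let $N_n(t)=\mathbb P_n\Delta1_{\{X\le t\}}$ and $N=EN_n$. Conditions C2 and C7 give the usual compensator identity $dN=W\,d\Lambda_0$.

Since $w$ is an average of the functions $e^{\beta z(u)}1_{\{u\le x\}}$, we have, for all $\alpha$ and $\Lambda$ and all $\beta\in B$,

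$$K^{-1}1_{\{u\le x\}}\le w(\mathbf y,u;\theta),\qquad\|w(\mathbf y,\cdot;\theta)\|_v\le K. \tag{3.1}$$

PROPOSITION 3. *Under* C1–C7*, a maximizer exists almost surely, and every maximizer satisfies*

$$\hat W_n\,d\hat\Lambda_n=dN_n. \tag{3.2}$$

By (3.1) and C1, the function $r_n=1/\hat W_n$ almost surely satisfies, for all large $n$,

$$K^{-1}\le r_n,\qquad\|r_n\|_v\le K. \tag{3.3}$$

**4. Large sample results.**

4.1. *Consistency.*

THEOREM 1. *Under* C1–C8*, $\|\hat\theta_n-\theta_0\|\to0$ almost surely.*

PROOF. On bounded sets of parameters, $m$ is bounded above and continuous in $\alpha$, with values in $[-\infty,\infty)$. By (2.2) it is Lipschitz in $(\beta,\Lambda)$, uniformly in $(\mathbf y,\alpha)$. Moreover, $m(\mathbf Y;\theta_0)$ is integrable, because $Ee^{-m(\mathbf Y;\theta_0)}$ is at most the mass of $\nu_0$.

Choose a countable base of bounded open sets $O$ of the separable space $\Theta$, and put $m_O=\sup_{\theta\in O}m(\cdot;\theta)$. We work on the event of probability one where (3.3) holds, $\|N_n-N\|_\infty\to0$, and the strong law holds for $m(\cdot;\theta_0)$ and for every $m_O$.

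By Helly's selection theorem, every subsequence has a further subsequence along which $\hat\gamma_n\to\gamma^*$ and $r_n\to r$ pointwise. By (2.2) and bounded convergence,
$$\hat\Lambda_n=\int_0^\cdot r_n\,dN_n\to\Lambda^*:=\int_0^\cdot rW\,d\Lambda_0,\qquad\Lambda_n^\circ:=\int_0^\cdot\frac{dN_n}{W}\to\Lambda_0$$
uniformly. In the same way, $\int\ln(r_nW)\,dN_n\to\int\ln(rW)\,dN$. Put $\theta^*=(\gamma^*,\Lambda^*)\in\Theta$. Maximality and the Lipschitz property give
$$0\le\ell_n(\hat\theta_n)-\ell_n(\gamma_0,\Lambda_n^\circ)=\int\ln(rW)\,dN+\mathbb P_nm(\cdot;\hat\gamma_n,\Lambda^*)-Em(\mathbf Y;\theta_0)+o(1).$$

For each $O\ni\theta^*$, the upper limit of the middle term is at most $Em_O$. Let $O$ shrink to $\theta^*$. Monotone convergence yields $E\ln Q\ge0$, where $Q=L(\mathbf Y;\theta^*)/L(\mathbf Y;\theta_0)$. But $EQ\le1$, and $\ln Q<Q-1$ unless $Q=1$. Thus $Q=1$ a.s., so $P_{\theta^*}=P_{\theta_0}$, and $\theta^*=\theta_0$ by C8. □

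4.2. *Asymptotic normality.* The derivative of $m$ in the direction $\xi\in\mathbb E$ is $\langle\xi,\psi\rangle$, where
$$\psi(\mathbf y;\theta)=\big(\partial_\alpha m,\ \partial_\beta m,\ -w(\mathbf y,\cdot;\theta)\big)\in H.$$
In particular, $s_h(\mathbf y)=\delta h_3(x)+\langle\bar h,\psi(\mathbf y;\theta_0)\rangle$.

PROPOSITION 4. *Assume* C1–C7 *and* C9*. On a ball about $\theta_0$ in $\mathbb E$, the map $\psi(\mathbf y;\cdot)$ is continuously Fréchet differentiable into $H$, with $\|\psi\|_H\le KJ$ and $\|D\psi\|\le KJ^2$. Moreover,*
$$\|D\psi(\mathbf y;\theta)-D\psi(\mathbf y;\theta_0)\|\le KJ^2\kappa(\mathbf y,\rho)\qquad\text{for }\|\theta-\theta_0\|\le\rho,$$
*where $\kappa\le1$ is measurable and tends to zero with $\rho$.*

Write $\dot\psi=D\psi(\mathbf Y;\theta_0)$. The form $\langle\xi,\dot\psi\xi'\rangle$ is the second derivative of $m$, so it is symmetric. The *observed-data information operator* is the bounded operator on $H$ given by

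$$\sigma h=(0,0,Wh_3)-E\dot\psi\,\bar h, \tag{4.1}$$

with expectations of functions taken pointwise.

THEOREM 2. *Assume* C1–C10 *and let $0<p<\infty$. Then $\sigma$ has a bounded inverse $(\sigma_1^{-1},\sigma_2^{-1},\sigma_3^{-1})$, and*

$$\sup_{g\in H_p}\big|\langle\hat\theta_n-\theta_0,g\rangle-\mathbb P_ns_{\sigma^{-1}g}\big|=o_P(n^{-1/2}). \tag{4.2}$$

*The sequence $\sqrt n(\hat\theta_n-\theta_0)$ converges weakly in $l^\infty(H_p)$ to a tight centered Gaussian process $G$ with*

$$\operatorname{cov}[G(g),G(g^*)]=\int_0^\tau g_3\,\sigma_3^{-1}(g^*)\,d\Lambda_0+\sigma_2^{-1}(g^*)g_2+\sigma_1^{-1}(g^*)^Tg_1. \tag{4.3}$$

PROOF. We begin with the operator.

LEMMA 1. *For $h,h^*\in H$, we have $Es_h=0$ and $Es_hs_{h^*}=\langle\bar h^*,\sigma h\rangle$. The operator $\sigma$ has a bounded inverse.*

PROOF. Under $\theta_0+\varepsilon\bar h$, the density of $\mathbf Y$ with respect to $\nu_0$ is $(1+\varepsilon h_3(x))^\delta e^{m(\mathbf y;\theta_0+\varepsilon\bar h)}$. Its first two $\varepsilon$-derivatives are dominated by a multiple of $J^2\sup_{A_0}\|f_\alpha\|_1$. We may therefore differentiate its integral twice. This gives $Es_h=0$ and
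$$Es_h^2=\int h_3^2\,dN-\langle\bar h,E\dot\psi\,\bar h\rangle=\langle\bar h,\sigma h\rangle .$$
Polarization gives the bilinear identity.

Next, $\sigma$ is the sum of the invertible operator $h\mapsto(h_1,h_2,Wh_3)$ and a bounded linear function of $\bar h\in\mathbb E$. The map $h\mapsto\bar h$ is compact by the Arzelà–Ascoli theorem. By the Fredholm alternative, an injective sum of an invertible and a compact operator on a Banach space has a bounded inverse. If $\sigma h=0$, then $Es_h^2=0$, so $\bar h=0$ by C10. Now (4.1) gives $Wh_3=0$, and hence $h=0$. □

Put
$$\eta_n=\hat\theta_n-\theta_0,\qquad c_n=\|\eta_n\|+n^{-1/2},\qquad\psi_n(\theta)=\mathbb P_n\psi(\cdot;\theta),\qquad\dot\psi_n=\mathbb P_n\dot\psi .$$
Then $\|\dot\psi_n\|=O_P(1)$ and, in the norm of $H$,

$$\psi_n(\hat\theta_n)-\psi_n(\theta_0)=\dot\psi_n\eta_n+o_P(\|\eta_n\|). \tag{4.4}$$

Indeed, once $\|\eta_n\|\le\rho$, the remainder is at most $K\|\eta_n\|\,\mathbb P_n[J^2\kappa(\cdot,\rho)]$. This average converges to its mean, which tends to zero with $\rho$. The third component of (4.4) gives

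$$\|\hat W_n-W_n\|_v=O_P(\|\eta_n\|). \tag{4.5}$$

We also have $\mathbb P_ns_h=\langle S_n,h\rangle$, where
$$S_n=\big(\mathbb P_n\partial_\gamma m(\cdot;\theta_0),\,M_n\big),\qquad M_n=N_n-\int_0^\cdot W_n\,d\Lambda_0 .$$

Let $\omega(F,\rho)=\sup_{|t-s|\le\rho}|F(t)-F(s)|$. Random functions $F_n$ are *asymptotically equicontinuous* if $\lim_{\rho\downarrow0}\limsup_nP(\omega(F_n,\rho)>\varepsilon)=0$ for every $\varepsilon>0$. Together with convergence of the finite-dimensional distributions, this property implies weak convergence in the supremum norm to a tight limit with continuous paths ([13], Section 1.5).

LEMMA 2. *The sequence $\sqrt nS_n$ converges weakly to a tight centered Gaussian element of $\mathbb R^{d+1}\times C[0,\tau]$. The sequence $(\hat\Lambda_n-\Lambda_0)/c_n$ is asymptotically equicontinuous.*

PROOF. Write
$$\sqrt nM_n=\sqrt n(N_n-N)-\int_0^\cdot\sqrt n(W_n-W)\,d\Lambda_0 .$$
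Since $N$ is continuous, the first term is asymptotically equicontinuous by Donsker's theorem for an empirical distribution function. By the Cauchy–Schwarz inequality, the modulus of the second term is at most $V_n\,\omega(\Lambda_0,\rho)^{1/2}$, where $V_n^2=n\int(W_n-W)^2d\Lambda_0$ has bounded expectation. So $\sqrt nM_n$ is asymptotically equicontinuous. As $S_n$ is an average of centered i.i.d. terms with finite variances, the first claim follows from the central limit theorem.

For the second claim, rewrite (3.2) as
$$d(\hat\Lambda_n-\Lambda_0)=r_n\,dM_n+r_n(W_n-\hat W_n)\,d\Lambda_0 .$$
By (2.2), (3.3) and (4.5),
$$\frac{\omega(\hat\Lambda_n-\Lambda_0,\rho)}{c_n}\le O_P(1)\big[\omega(\sqrt nM_n,\rho)+\omega(\Lambda_0,\rho)\big],$$
where the factor $O_P(1)$ does not depend on $\rho$. □

LEMMA 3. *We have $\sup_{h\in H_1}|\langle\eta_n,\sigma h\rangle-\mathbb P_ns_h|=o_P(c_n)$.*

PROOF. For large $n$ the point $\hat\gamma_n$ is interior, so the first two components of $\psi_n(\hat\theta_n)$ vanish. Together with (3.2), this gives the exact identity
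$$\mathbb P_ns_h=\int h_3\hat W_n\,d(\hat\Lambda_n-\Lambda_0)-\langle\bar h,\psi_n(\hat\theta_n)-\psi_n(\theta_0)\rangle .$$
By (2.2) and (4.5), replacing $\hat W_n$ by $W_n$ costs $O_P(\|\eta_n\|^2)$, uniformly on $H_1$. By (4.4) and the symmetry of $\dot\psi$, the supremum in the lemma is then at most $R_n(\eta_n)+o_P(\|\eta_n\|)$, where $R_n$ is the seminorm
$$R_n(\xi)=\sup_{h\in H_1}\Big|\int h_3(W_n-W)\,d\xi_3-\langle\bar h,(\dot\psi_n-E\dot\psi)\xi\rangle\Big| .$$

By (2.2), $R_n(\xi)\le O_P(1)\|\xi\|$ uniformly in $\xi$. For a *fixed* $\xi$, put $\zeta_n=(\dot\psi_n-E\dot\psi)\xi$. Then
$$R_n(\xi)\le\int|W_n-W|\,|d\xi_3|+|\zeta_{n,1}|+|\zeta_{n,2}|+\int|\zeta_{n,3}|\,d\Lambda_0 .$$
Each quantity in absolute value is a centered i.i.d. average with a fixed integrable bound on its summands. The $L^1$ law of large numbers, Fubini's theorem and bounded convergence show that the expectation of the right side tends to zero. Thus $R_n(\xi)=o_P(1)$.

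Now fix $k$. Let $e_1,\ldots,e_{d+1+k}$ be the $d+1$ coordinate vectors of $\mathbb E$ and the elements $(0,0,1_{[j\tau/k,\tau]})$, $1\le j\le k$. Replace $\hat\Lambda_n-\Lambda_0$ by the step function that agrees with it at the points $j\tau/k$. This changes $\eta_n$ by at most $\omega(\hat\Lambda_n-\Lambda_0,\tau/k)$, and turns it into a combination of the $e_j$ with coefficients at most $2\|\eta_n\|$ in absolute value. Hence
$$\frac{R_n(\eta_n)}{c_n}\le O_P(1)\,\frac{\omega(\hat\Lambda_n-\Lambda_0,\tau/k)}{c_n}+2\sum_jR_n(e_j).$$
Let $n\to\infty$ and then $k\to\infty$, using Lemma 2. □

To finish, take $h=\sigma^{-1}g$ in Lemma 3. Since $\sigma^{-1}$ is bounded, we obtain (4.2) with $o_P(c_n)$ on the right. By (2.3) and Lemma 2,
$$\|\eta_n\|\le O_P(n^{-1/2})+o_P(1)\|\eta_n\|.$$
Therefore $c_n=O_P(n^{-1/2})$, and (4.2) follows.

The linear map $\xi\mapsto\langle\xi,\sigma^{-1}\cdot\rangle$ is bounded from $\mathbb E$ to $l^\infty(H_p)$. It extends to the completion of $\mathbb E$, which contains the limit in Lemma 2. The continuous mapping theorem, applied to $\sqrt nS_n$, gives weak convergence to a tight centered Gaussian process. Its covariance is $Es_{\sigma^{-1}g}s_{\sigma^{-1}g^*}$, which equals (4.3) by Lemma 1. □

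Condition C10 cannot be dropped. If $s_h=0$ a.s., then $\langle\bar h,\sigma h^*\rangle=0$ for every $h^*$, so $\bar h=0$ whenever $\sigma$ is onto.

We now compare (4.1) with the operator of [3], which is
$$\sigma^ch=\Big(Ih_1,\ E\int_0^XZe^{\beta_0Z}(h_2Z+h_3)\,d\Lambda_0,\ E\big[(h_2Z(\cdot)+h_3)e^{\beta_0Z(\cdot)}1_{\{\cdot\le X\}}\big]\Big).$$
Let $U=\Delta Z(X)-\int_0^XZe^{\beta_0Z}d\Lambda_0$ be the complete-data score for $\beta$, and put
$$\psi^c=\big(\partial_\alpha\ln f,\ U,\ -e^{\beta_0Z(\cdot)}1_{\{\cdot\le X\}}\big).$$
When $\ln f$ has bounded derivatives, carrying out the differentiation in (4.1) gives Louis's formula [9],
$$\sigma h=\sigma^ch-E\operatorname{cov}\big(\psi^c,\langle\bar h,\psi^c\rangle\mid\mathbf Y\big).$$
The last term is absent from [3] because the parameter inside the conditional expectation is held fixed there during differentiation. When nothing is missing, $\sigma=\sigma^c$ and (4.3) is the published formula. In general the omission matters.

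PROPOSITION 5. *Assume* C1–C10*. Put $g=\sigma^c(0,1,0)$, $v=E\int_0^XZ^2e^{\beta_0Z}d\Lambda_0$ and $v'=E\operatorname{var}(U\mid\mathbf Y)$. The formula of* [3] *assigns variance $v$ to $G(g)$, whereas*
$$\operatorname{var}G(g)\ge\frac{v^2}{v-v'}.$$
*In case* (b) *of Proposition 2, $v'>0$, so the published variance is strictly too small.*

**5. Discussion.** The usual proof controls an empirical process uniformly over a neighborhood of $\theta_0$. Here the only process whose weak convergence is needed is the score at $\theta_0$, and it reduces to an empirical distribution function plus an integral controlled by a second moment. Everything involving $\hat\theta_n$ is handled by equation (3.2), Taylor's formula and scalar laws of large numbers. The rate $n^{-1/2}$ and the linear expansion come out of the same estimate.

We have not treated variance estimation. The estimator proposed in [3] is built on $\sigma^c$, so it also needs the missing-information term. It would be useful to extend the present argument to unbounded covariates, for which (3.1) is no longer available.

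## APPENDIX

PROOF OF PROPOSITION 1. Take $t_j=j$, an integer $\tau\ge1$, $C=\tau$ and $A=B=[1,2]$. For $b\in[1,2]$, choose $\mu(b)>0$ so that
$$\varphi_b(z)=\tfrac12\exp[\mu(b)e^{bz}]$$
is a probability density on $[0,1]$. Let the $Z_j$ be independent, with $Z_0$ uniform on $[0,1]$ and the others of density $\varphi_\alpha$. Define $\Gamma_b$ on $[0,1]$ by
$$\int_0^1\varphi_b(z)\exp[-\Gamma_b(s)e^{bz}]\,dz=1-s/2 .$$
By the implicit function theorem, $\mu$ and $\Gamma_b$ are smooth. The function $\Gamma_b$ increases from $0$ to $\mu(b)$. Put $\Lambda_b(j+s)=j\mu(b)+\Gamma_b(s)$ and $\theta_b=(b,b,\Lambda_b)$.

Under $\theta_b$, condition on survival to time $j$ and on $Z_0,\ldots,Z_j$. The probability of surviving to $j+s$ is $1-s/2$. The subdensity of $Z_{j+1}$ on the event of survival to $j+1$ is $\varphi_b(z)\exp[-\mu(b)e^{bz}]=1/2$. Neither depends on $b$, so neither does the law of $\mathbf Y$.

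It remains to check the conditions for $1<b<2$. Condition C4 holds because $\ln(2\varphi_b)=\mu(b)e^{bz}$ determines $b$. Since $Z_{j+1}$ is independent of $\{X>j\}$, the quantity $I$ in C6 is $E(a_X+1)$ times the Fisher information of $\varphi_b$. This is positive, because $\partial_b\ln\varphi_b=[\mu'(b)+\mu(b)z]e^{bz}$ is not identically zero. The other conditions are immediate. □

PROOF OF PROPOSITION 2. (a) The law of the data determines the intensity $\lambda(u)e^{\beta Z(u)}$ on $\{X\ge u\}$. As $Z(u)$ has no atoms and $\Lambda_0(\tau)>0$, equality of $P_\theta$ and $P_{\theta_0}$ forces $\beta=\beta_0$ and $\Lambda=\Lambda_0$. Dividing the law of the path on $\{X=\tau\}$ by the conditional probability of that event recovers the law of $Z$. Thus $\alpha=\alpha_0$ by C4.

The information identity of Lemma 1, whose proof does not use C8 or C10, reads
$$Es_h^2=h_1^TIh_1+E\int_0^X(h_2Z+h_3)^2e^{\beta_0Z}d\Lambda_0 .$$
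By C6 and the absence of atoms, this vanishes only if $\bar h=0$.

(b) Up to positive censoring factors free of $\theta$, the subdensity of $(Z_0,Z_1)$ on $\{X>t_1\}$ and the probability of $\{X>t\}$, for $t<\tau$, are

$$f(z_0,z_1;\alpha)\exp[-\Lambda(t_1)e^{\beta z_1}]\qquad\text{and}\qquad E_\alpha\exp\Big[-\int_0^te^{\beta Z}d\Lambda\Big]. \tag{A.1}$$

Suppose $P_\theta=P_{\theta_0}$. The first expression shows that $\Lambda(t_1)e^{\beta z_1}-\Lambda_0(t_1)e^{\beta_0z_1}$ is a polynomial on an interval. Since $\beta_0\ne0$ and $\Lambda_0(t_1)>0$, this forces $\beta=\beta_0$ and $\Lambda(t_1)=\Lambda_0(t_1)$. Then $\alpha=\alpha_0$ by C4. For $t\in(t_j,t_{j+1}]$, with $\Lambda(t_1),\ldots,\Lambda(t_j)$ fixed, the second expression is strictly decreasing in $\Lambda(t)$. Induction on $j$ gives $\Lambda=\Lambda_0$.

Suppose next that $s_h=0$ a.s. Along $\theta_0+\varepsilon\bar h$, every event $D$ has probability with derivative $E[s_h1_D]=0$ at $\varepsilon=0$. So both expressions in (A.1) have zero derivative. The first gives
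$$h_1^T\partial_\alpha\ln f(z_0,z_1;\alpha_0)=[\bar h_3(t_1)+h_2\Lambda_0(t_1)z_1]\,e^{\beta_0z_1}.$$
The left side is a polynomial in $z_1$, so both sides vanish. Hence $h_2=0$, and $h_1=0$ by nonsingularity of the Fisher information. If $\bar h_3=0$ on $[0,t_j]$, the derivative of the second expression at $t\in(t_j,t_{j+1}]$ is a nonzero multiple of $\bar h_3(t)$. By induction, $\bar h_3=0$. □

PROOF OF PROPOSITION 3. Almost surely the failure times $X_i$ are distinct. Let $l_i$ be the jumps of $\Lambda$ at these times. The likelihood $e^{n\ell_n}$ is continuous in $(\gamma,l)$, is positive somewhere, and is at most $K^n\prod_il_ie^{-l_i/K}$. It therefore attains its maximum, at a point where every $l_i$ is positive. Setting the derivative in $l_i$ to zero gives $1/l_i=n\hat W_n(X_i)$, which is (3.2). □

PROOF OF PROPOSITION 4. By C3, the function $\chi_\beta(u)=e^{\beta z(u)}1_{\{u\le x\}}$ is a power series in $\beta$ with values in $BV$, with bounds uniform in $(\mathbf y,z)$. By (2.2), $q$ is then a smooth function of $(\beta,\Lambda)$. On a ball of $\mathbb E$, its derivatives of each order are bounded uniformly in $(\mathbf y,z)$.

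Put $\phi_j(\alpha)=\partial_\alpha^jf_\alpha/\|f_\alpha\|_1$, so that $\|\phi_j\|_1\le J^j$. Each component of $\psi$ is a ratio
$$\int F\,\phi_j\,dz\Big/\int e^q\phi_0\,dz,$$
with $j\le1$ and $F$ one of $e^q$, $e^q\partial_\beta q$ and $-e^q\chi_\beta$. The denominator is at least $1/K$.

By the quotient rule, $D\psi$ is a finite sum of such ratios and of products of two of them. In each term the indices $j$ add up to at most two, and each $F$ is one of the listed functions or a derivative of one. Every such $F$ is bounded and Lipschitz in $(\beta,\Lambda)$. The stated bounds follow, with
$$\kappa(\mathbf y,\rho)=\min\Big\{1,\ \rho+\sup_{|\alpha-\alpha_0|\le\rho}\sum_{j=0}^2\|\phi_j(\alpha)-\phi_j(\alpha_0)\|_1\Big\}.\qquad\square$$

PROOF OF PROPOSITION 5. Let $h=(0,1,0)$. The variance given in [3] is $\langle\bar h,g\rangle=v$. Differentiating (2.1) twice in $\beta$ gives $Es_h^2=v-v'$, which is positive by C10. For $h^*=\sigma^{-1}g$, Lemma 1 gives $Es_hs_{h^*}=\langle\bar h,g\rangle=v$. By the Cauchy–Schwarz inequality,
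$$v^2\le(v-v')\,Es_{h^*}^2=(v-v')\operatorname{var}G(g).$$

In case (b), the event $\{\Delta=1\}$ has positive probability. On it, $U$ differs by a function of $\mathbf Y$ from
$$z-[\Lambda_0(X)-\Lambda_0(t_{a_X})]\,ze^{\beta_0z},\qquad z=Z(X).$$
This is a nonconstant analytic function of $z$, and $z$ has a conditional density given $\mathbf Y$. Hence $v'>0$. □
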